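\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\title{The DIS structure functions $F_4$ and $F_5$ beyond NNLO\\
and all-order bounds on their impact on $\tau$-neutrino scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive all-order results for the heavy-quark contributions to the charged-current structure functions $F_4$ and $F_5$, with exact dependence on the quark mass. Near the production threshold we find $2xF_4=c^2F_L$ and $x(F_5-2F_1)=cF_L$ through next-to-leading power, where $c$ is a ratio of known form factors. This fixes the threshold terms of $F_5-2F_1$ at N$^3$LO and those of $F_4$ through N$^4$LO. At small $x$ we resum the leading logarithms of both functions for two arbitrary quark masses. We then bound the relative change $\delta R$ that $F_4$ and $F_5$ induce in the $\tau$-neutrino cross section. For massless quarks and target and $Q^2>m_\tau^2/3$, the Born values for quark and antiquark scattering are sharp bounds to all orders. The recently reported suppression of $40\%$ is then the \emph{smallest} possible value on the kinematic boundary at $y=0.6$, and the minimum rises to $70\%$ at $y=0.3$. We extend the bounds to massive quarks and, separately, to a massive target.
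\end{abstract}

\section{Introduction}

Two of the five unpolarized structure functions of charged-current deep-inelastic scattering (DIS), $F_4$ and $F_5$, enter the cross section with the squared lepton mass \cite{AJ}. SHiP aims to measure them for the first time with $\tau$ neutrinos \cite{SHiP}. For massless quarks, current conservation fixes them through the Albright--Jarlskog (AJ) relations $2xF_4=F_L$ and $xF_5=F_2$. Heavy quarks violate these relations. Their contributions were computed at next-to-leading order (NLO) in Refs.~\cite{Gottschalk,KR,Spezzano}. At NNLO, the full mass dependence is now known for $F_2$, $F_L$ and $F_3$ \cite{Caola,Klann} and for $F_4$ and $F_5$ \cite{Klann}. Threshold resummation \cite{CM} and small-$x$ resummation \cite{BMM} have been applied to the conventional structure functions. For the cross section, Je\v{z}o et al.\ \cite{Jezo} found numerically at NLO that $F_4$ and $F_5$ lower the $\tau$-neutrino rate everywhere, by as much as $40\%$ near the kinematic boundary.

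In this paper we go beyond NNLO at both ends of the $x$ range, keeping the exact quark-mass dependence. We obtain a massive version of the AJ relations at threshold and the leading-logarithmic resummation at small $x$, and we extract the N$^3$LO terms from each. To our knowledge these are the first results for $F_4$ and $F_5-2F_1$ at this order with exact mass dependence. We then replace the numerical findings of Ref.~\cite{Jezo} by inequalities that depend neither on parton distributions nor on the perturbative order.

\section{Cross sections and structure functions}

For a target of momentum $p$ and mass $M$, we write the symmetric part of the hadronic tensor as
\begin{equation}
W^{\mu\nu}=-g^{\mu\nu}F_1+\frac{p^\mu p^\nu}{p\cdot q}F_2+\frac{q^\mu q^\nu}{Q^2}F_4+\frac{p^\mu q^\nu+q^\mu p^\nu}{2\,p\cdot q}F_5 .
\label{eq:W}
\end{equation}
Besides the usual DIS variables $x$, $y$ and $Q^2$ we use
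\begin{equation}
r=\frac{m_\tau^2}{Q^2},\qquad t=y(1+r),\qquad \rho^2=1+\frac{4M^2x^2}{Q^2}.
\end{equation}
The cross section $d^2\sigma/dx\,dy$ is proportional to $\mathcal A+\mathcal B$, where \cite{AJ,KR}\footnote{Our $F_4$ and $F_5$ are normalized as in Ref.~\cite{Jezo} and are twice those of Ref.~\cite{KR}. Our $F_4$ is $2x$ times that of Ref.~\cite{Klann}. The relative weight of $F_1$ in $\mathcal B$ follows from Eq.~\eqref{eq:W} and agrees with Ref.~\cite{KR}; it is twice the one printed in Ref.~\cite{Jezo}.}
\begin{align}
\mathcal A&=xyr\,(tF_4-2F_5),\nonumber\\
\mathcal B&=2xyt\,F_1+2\Big[1-y-\tfrac14(\rho^2-1)yt\Big]F_2+xy(2-t)F_3 .
\label{eq:AB}
\end{align}
For antineutrinos, $F_3$ is replaced by $-F_3$ throughout. In the Breit frame the neutrino has energy $Q(2-t)/(2\rho y)$ and longitudinal momentum $Qt/(2y)$. The physical region is therefore $t\le 2/(1+\rho)$. As in the kinematic boundary used in Ref.~\cite{Jezo}, we set $M=0$ until the end of Sec.~\ref{sec:impact}, so that $t\le1$.

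All our results rest on reading $F_4$ and $F_5$ as correlations of two components of the current. Let $P=xp$, so that $P^2=0$ and $2P\cdot q=Q^2$, and define
\begin{equation}
e_4=\frac{2P}{Q},\qquad e_S=\frac qQ,\qquad e_L=e_4+e_S,\qquad
\langle e,e'\rangle=e_\mu e'_\nu W^{\mu\nu}.
\end{equation}
Contracting Eq.~\eqref{eq:W} gives, with $F_L=F_2-2xF_1$,
\begin{equation}
\langle e_4,e_4\rangle=F_4,\qquad
\langle e_4,e_L\rangle=\tfrac12F_5-F_1\equiv G,\qquad
\langle e_L,e_L\rangle=\frac{F_L}{2x}\equiv L .
\label{eq:gram}
\end{equation}
Thus $F_4$ and $G$ are the two functions that $\tau$-neutrino scattering requires in addition to $F_{1,2,3}$. The form $\langle\cdot,\cdot\rangle$ is positive semidefinite, because $\langle e,e\rangle$ is a sum of squared matrix elements of $e\cdot J$. The function
\begin{equation}
S\equiv\langle e_S,e_S\rangle=L-2G+F_4
\end{equation}
belongs to the divergence of the current and carries two explicit powers of the quark masses. For massless quarks $F_4=G=L$, which are the AJ relations.

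For the production of a quark of pole mass $m$ from massless partons, we define $\overline{\rm MS}$ coefficient functions by
\begin{equation}
X=\sum_i\int_{x/\lambda}^1\frac{d\xi}{\xi}\,C_{X,i}(\xi)\,\phi_i\Big(\frac{x}{\lambda\xi}\Big),\qquad
C_{X,i}=\sum_n\Big(\frac{\alpha_s}{2\pi}\Big)^nC^{(n)}_{X,i},\qquad
\lambda=\frac{Q^2}{Q^2+m^2}.
\label{eq:coef}
\end{equation}
Here $X\in\{F_4,G,L\}$, the $\phi_i$ are parton distributions, CKM factors are omitted, and N$^n$LO means order $\alpha_s^n$. At Born level $C^{(0)}_{L,q}=(m^2/Q^2)\,\delta(1-\xi)$, while $F_4$ and $G$ vanish. We will check our results against the NLO functions \cite{KR}, which for $\xi<1$ read
\begin{align}
C^{(1)}_{4,q}&=2C_F\lambda\xi(1-\xi)\frac{1+\xi-2\lambda\xi}{(1-\lambda\xi)^2},\qquad
C^{(1)}_{G,q}=C_F\xi(1-\xi)\frac{1+\lambda-2\lambda^2\xi}{(1-\lambda\xi)^2},\nonumber\\
C^{(1)}_{4,g}&=4\lambda\xi\big[1-\xi-(1-\lambda)\xi L_\lambda\big],\qquad
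L_\lambda=\ln\frac{1-\lambda\xi}{(1-\lambda)\xi},\nonumber\\
C^{(1)}_{G,g}&=(6\lambda-2)\,\xi(1-\xi)+(1-\lambda)\,\xi\,(2-6\lambda\xi)L_\lambda .
\label{eq:nlo}
\end{align}

\section{Analytic results}

We begin with the structure functions, first at threshold and then at small $x$. The consequences for the cross section follow in Sec.~\ref{sec:impact}.

\subsection{The threshold region}

Consider $\xi\to1$ at fixed $Q^2/m^2$. The leading power consists of $\delta(1-\xi)$ and the distributions $[\ln^k(1-\xi)/(1-\xi)]_+$. The next-to-leading power consists of the terms $\ln^k(1-\xi)$ with $k\ge0$. We write $\simeq$ for equality up to terms of order $(1-\xi)\ln^k(1-\xi)$. We show that, at every order in $\alpha_s$ and in every partonic channel,
\begin{equation}
\boxed{\;C_{G,i}\simeq c\,C_{L,i},\qquad C_{4,i}\simeq c^2\,C_{L,i}\;}
\label{eq:thr}
\end{equation}
with the $\xi$-independent factor $c$ of Eq.~\eqref{eq:c}. The massless AJ relations have the same form with $c=1$.

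\paragraph{The factor $c$.}
The vector and axial currents contribute equally to Eq.~\eqref{eq:W} \cite{Klann}, so it suffices to treat the vector current. At threshold the incoming quark has momentum $P/\lambda$ and the heavy quark has momentum $mv=q+P/\lambda$. The elastic matrix element is $\bar u'\,\Gamma^\mu u$, with
\begin{equation}
\Gamma^\mu=f_1\gamma^\mu+\frac{if_2}{m}\sigma^{\mu\nu}q_\nu-\frac{2f_3}{m}q^\mu .
\end{equation}
The $f_j$ are the heavy-to-light form factors $F^v_j$ of Ref.~\cite{Fael}, where they are computed to three loops. They are real for spacelike $q$, and their infrared poles reside in one common factor. From $\slashed Pu=0$, $\bar u'\slashed v=\bar u'$ and the Gordon identity we obtain
\begin{equation}
\bar u'\,(e_4\cdot\Gamma)\,u=-\frac Qm\,(f_2+2f_3)\,\bar u'u,\qquad
\bar u'\,(e_L\cdot\Gamma)\,u=\Big(\frac mQf_1-\frac Qmf_2\Big)\bar u'u .
\end{equation}
Both are multiples of the same spinor product. Their ratio
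\begin{equation}
c=-\frac{Q^2(f_2+2f_3)}{m^2f_1-Q^2f_2}=\sum_{n\ge1}\Big(\frac{\alpha_s}{2\pi}\Big)^nc_n
\label{eq:c}
\end{equation}
is infrared finite and scale independent.

The first coefficient is easily computed. In the one-loop vertex contracted with $e_4$, the terms proportional to $\gamma^\mu$, which contain all divergences, drop out. Let $a_1$ and $a_2$ be the Feynman parameters of the heavy and light propagators. The remaining numerator is $-4a_1^2mQ\,\bar u'u$, and division by the Born amplitude $(m/Q)\,\bar u'u$ of $e_L$ gives
\begin{equation}
c_1=2C_F\int_{a_1+a_2\le1}\frac{da_1\,da_2\;a_1^2\,Q^2}{a_1^2m^2+a_1a_2(Q^2+m^2)}
=C_F\Big[-\frac{\ln(1-\lambda)}{\lambda}-1\Big]>0 .
\label{eq:c1}
\end{equation}

\paragraph{Derivation of the relations.}
Set $e=e_4-c\,e_L$, so that $e\cdot J$ has no elastic matrix element. By Eq.~\eqref{eq:gram},
\begin{equation}
G-cL=\langle e,e_L\rangle,\qquad F_4-c^2L=2c\,\langle e,e_L\rangle+\langle e,e\rangle .
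\label{eq:reduce}
\end{equation}
We must show that $\langle e,e_L\rangle$ and $\langle e,e\rangle$ lie two powers of $1-\xi$ below the leading power.

We use the standard soft-collinear expansion of bare amplitudes in $4-2\epsilon$ dimensions. It is given for heavy-to-light currents in Ref.~\cite{BCDF} and for threshold kinematics in Ref.~\cite{BBJV}. With $\eta=\sqrt{1-\xi}$, we need the following properties.
\begin{itemize}
\item[(a)] Momenta are hard, collinear to $P$ with transverse components of order $\eta$, or soft of order $\eta^2$. The final state contains only the heavy quark and soft partons. Hard subgraphs reduce to gauge-invariant operators.
\item[(b)] In these operators, a collinear transverse derivative or an additional gauge-invariant collinear field costs at least one power of $\eta$. A soft derivative costs $\eta^2$, a soft quark field $\eta^3$ and a soft field strength $\eta^4$.
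\item[(c)] At leading power, soft gluons enter only through Wilson lines along $P$ and $v$. Collinear loops with no other soft attachment are scaleless.
\item[(d)] Every interaction of order $\eta$, including the multipole expansion of the heavy field, contains exactly one further soft object. This is a quark field, or a gluon field or derivative with one transverse index.
\end{itemize}

We first determine the operators onto which $e\cdot J$ matches. Since $q$ is a fixed external momentum, $O^\mu=\bar\psi_h\Gamma^\mu\psi_l$ is a gauge-invariant bilinear of the heavy and light fields. It reproduces the hard vertex for every on-shell pair of quarks with momentum transfer $q$. The two-quark vertex of the remainder is therefore proportional to inverse propagators. By gauge invariance, the remainder consists of operators that vanish by the equations of motion and operators with a field strength or further quark fields.

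The choice of $e$ implies $(1+\slashed v)(e\cdot\Gamma)\slashed P=0$. Hence every term of $e\cdot O$ contains the small spinor components of at least one of the two fields. By the equations of motion, the small components of $\psi_l$ contain a transverse covariant derivative. Those of $\psi_h$ contain a collinear gluon field or a soft covariant derivative $D$ of the static field. The longitudinal components of this last derivative can be eliminated:
\begin{itemize}
\item $v\cdot D$ vanishes at this order by the heavy-quark equation of motion.
\item $P\cdot D$ can be moved onto $\psi_l$, because the total derivative gives $P\cdot(q-mv)=0$. The light-quark equation of motion then turns it into collinear gluon fields and transverse derivatives.
\end{itemize}
Through order $\eta^2$, every operator in $e\cdot J$ thus contains a transverse derivative or an additional collinear field. In particular, no derivative of a form factor appears, since the form factors are evaluated at the exact $Q^2$.

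Next we take matrix elements. Those with no soft object besides the Wilson lines vanish. At tree level this is because the single incoming parton has no transverse momentum and cannot absorb two fields, and the loops vanish by (c). A nonzero amplitude therefore needs either an operator of order $\eta$ together with an interaction of type (d), or an operator with a soft transverse derivative. Consequently the amplitude of $e\cdot J$ starts at relative order $\eta^2$, and $\langle e,e\rangle$ starts at relative order $\eta^4$.

At order $\eta^2$, the function $\langle e,e_L\rangle$ is the interference of this amplitude with the leading-power one. After the sum over soft states, each term contains a vacuum matrix element of Wilson lines with a single transverse index or a single quark field. The vectors $P$, $v$ and $q$ have no transverse components, so this matrix element vanishes by rotational invariance about the collision axis. The same mechanism removes the subleading currents in Drell--Yan production \cite{BBJV}.

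The order $\eta^3$ vanishes as well. In the spin-summed integrand, the only quantities of odd order are the transverse components of collinear loop momenta. The expanded denominators are even under their simultaneous reversal, so odd orders integrate to zero.

Both correlators are thus of relative order $\eta^4=(1-\xi)^2$, that is, of absolute order $(1-\xi)^{1-k\epsilon}$. Mass factorization convolves them with kernels that are no more singular than plus distributions, which changes only the logarithms. The kernels are the same for $F_4$, $G$ and $L$, and $c$ is finite as $\epsilon\to0$. Equation~\eqref{eq:thr} now follows from Eq.~\eqref{eq:reduce}. It is a statement of the type of Low's theorem \cite{Low}; a related universality at NLO is known for colour-singlet production \cite{DelDuca}.

\paragraph{Expansion beyond NNLO.}
Since $c=\mathcal O(\alpha_s)$, Eq.~\eqref{eq:thr} gains one order for $G$ and two orders for $F_4$:
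\begin{align}
C_G^{(3)}&\simeq c_1C_L^{(2)}+c_2C_L^{(1)}+c_3C_L^{(0)},\nonumber\\
C_4^{(3)}&\simeq c_1^2C_L^{(1)}+2c_1c_2C_L^{(0)},\nonumber\\
C_4^{(4)}&\simeq c_1^2C_L^{(2)}+2c_1c_2C_L^{(1)}+(2c_1c_3+c_2^2)\,C_L^{(0)} .
\label{eq:n3lo}
\end{align}
Everything on the right is known: $C_L^{(2)}$ from Refs.~\cite{Caola,Klann}, and $c_2$ and $c_3$ from Eq.~\eqref{eq:c} and Ref.~\cite{Fael}. All inputs are to be taken with the pole mass and the light-flavour coupling. Equation~\eqref{eq:n3lo} fixes the $\delta$ function, all plus distributions, all logarithms and the constant.

For $F_4$ at N$^3$LO the result is short. We set $\mu_F^2=Q^2+m^2$ and $\Lambda=\ln[(1-\xi)^2/(1-\lambda)]$, and expand $C_L^{(1)}$ of Ref.~\cite{KR} about $\xi=1$. For $\xi<1$ this gives
\begin{equation}
C^{(3)}_{4,q}\simeq2C_F\,c_1^2\,\frac{m^2}{Q^2}\Big[\frac{\Lambda-1}{1-\xi}-\Lambda+2-\frac{Q^2}{m^2}\Big],\qquad
C^{(3)}_{4,g}\simeq\frac{c_1^2}{2}\,\frac{m^2}{Q^2}\,\Lambda .
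\end{equation}

At NLO, Eq.~\eqref{eq:thr} requires all four functions in Eq.~\eqref{eq:nlo} to vanish as $\xi\to1$, although $C^{(1)}_{L,q}$ and $C^{(1)}_{L,g}$ diverge there. They do vanish. At NNLO it gives $C_4^{(2)}\simeq c_1^2C_L^{(0)}$, a pure $\delta$ function. The soft-gluon logarithms of $F_4$ therefore first appear at N$^3$LO, and no NNLO calculation contains them.

\subsection{The small-$x$ region}

At small $x$ the $W$ boson splits into a quark of mass $m_2$ and an antiquark of mass $m_1$. We keep both masses arbitrary. The pair has on-shell momenta $k_1$ and $k_2$, light-cone fractions $z=P\cdot k_1/P\cdot q$ and $\bar z=1-z$, and transverse momenta $\pm\mathbf k$. We define
\begin{equation}
\bar m^2=\bar z\,m_2^2+z\,m_1^2,\qquad \bar Q^2=z\bar z\,Q^2+\bar m^2 .
\end{equation}
Eikonal scattering conserves $z$, the helicities and the transverse size $\mathbf b$ of the pair. In terms of the dipole cross section $\sigma(x,b)\ge0$, the dipole formula \cite{NZ} then reads
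\begin{align}
2x\,\langle e,e'\rangle&=\frac{N_cQ^2}{4\pi^4}\int_0^1dz\int d^2\mathbf b\;\sigma(x,b)\,\Phi_{ee'},&
\Phi_{ee'}&=\sum_{\rm hel}{\rm Re}\,\Psi_e^*\Psi_{e'},\label{eq:dipole}\\
\Psi_e&=\int\frac{d^2\mathbf k}{2\pi}\,\frac{{\rm e}^{i\mathbf k\cdot\mathbf b}\,U(e)}{\mathbf k^2+\bar Q^2},&
U(e)&=\frac{\sqrt{z\bar z}}{2}\,\bar u(k_1)\slashed e(1-\gamma_5)v(k_2).\nonumber
\end{align}
The transverse and longitudinal cases are known for the weak current \cite{KK,FZ}. We need the entries that involve $e_4$.

\paragraph{Wave functions.}
We take $u=(\slashed k_1+m_2)\chi/\sqrt{zQ^2}$ and $v=(\slashed k_2-m_1)\chi'/\sqrt{\bar zQ^2}$, where $\chi$ and $\chi'$ are massless helicity spinors of momentum $P$. They satisfy $\slashed P\chi=0$, $\bar\chi\chi'=0$ and $\bar\chi\gamma^\mu\chi=2P^\mu$. For opposite helicities, $|\bar\chi\slashed k_1\slashed k_2\chi'|=Q^2|\mathbf k|$. To treat $e_S$ we write
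\begin{equation}
q=k_1+k_2-\frac{\mathbf k^2+\bar Q^2}{z\bar z\,Q^2}\,P .
\end{equation}
The last term cancels the denominator of $\Psi$ and gives $\delta^2(\mathbf b)$, which drops out because $\sigma(x,0)=0$. The Dirac equation turns $(\slashed k_1+\slashed k_2)(1-\gamma_5)$ into $m_2(1-\gamma_5)-m_1(1+\gamma_5)$. Listing the two configurations with equal helicities of $\chi$ and $\chi'$ first, we obtain
\begin{equation}
U(e_4)=(2z\bar zQ,\;0,\;0,\;0),\qquad
U(e_S)\to\frac1Q\,\big(\bar m^2,\;-m_1m_2,\;m_2k,\;m_1k^*\big).
\end{equation}
Here $k$ is the complex transverse momentum, and the phases of the last two entries are irrelevant. The Fourier transform maps $1$ to $K_0(\bar Qb)$ and $k$ to a phase times $\bar QK_1(\bar Qb)$. With $e_L=e_4+e_S$ we find
\begin{align}
\Phi_4&=4z^2\bar z^2Q^2K_0^2,\qquad
\Phi_G=2z\bar z\,(2z\bar zQ^2+\bar m^2)\,K_0^2,\nonumber\\
\Phi_L&=\frac1{Q^2}\Big\{\big[(2z\bar zQ^2+\bar m^2)^2+m_1^2m_2^2\big]K_0^2+(m_1^2+m_2^2)\,\bar Q^2K_1^2\Big\}.
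\label{eq:phi}
\end{align}
The last line is the known longitudinal result. Since $0\le\Phi_4\le\Phi_G\le\Phi_L$ at every point, the AJ relations become the inequalities
\begin{equation}
0\le F_4\le G\le L .
\label{eq:chain}
\end{equation}
They hold for all quark masses and for any dipole cross section, including one that saturates.

\paragraph{Resummation.}
We use the moments $(2xX)_N=\int_0^1dx\,x^{N-1}\,2xX$ and $g_N=\int_0^1dx\,x^N\phi_g$, and likewise $\Sigma_N$ for the quark singlet. High-energy factorization \cite{CCH,CH} gives the terms $\alpha_s(\bar\alpha_s/N)^n$, with $\bar\alpha_s=C_A\alpha_s/\pi$, of any coefficient function whose off-shell Born cross section is collinear finite. In the $\overline{\rm MS}$ scheme it amounts to inserting
\begin{equation}
\sigma_N(b)=\frac{4\pi\alpha_s}{N_c}\int\frac{d^2\mathbf l}{\mathbf l^4}\,\big(1-{\rm e}^{i\mathbf l\cdot\mathbf b}\big)\,\gamma\,\mathcal R\,\Big(\frac{\mathbf l^2}{\mu_F^2}\Big)^{\gamma}g_N
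\end{equation}
into Eq.~\eqref{eq:dipole}. Here $\gamma=\bar\alpha_s/N+2\zeta_3(\bar\alpha_s/N)^4+\dots$ is the BFKL anomalous dimension, and $\mathcal R=1+\frac83\zeta_3(\bar\alpha_s/N)^3+\dots$ is the scheme factor given to all orders in Ref.~\cite{CH}. The singlet-quark term follows by a colour factor $C_F/C_A$ \cite{CH}. The two integrals needed are
\begin{align}
\int\frac{d^2\mathbf l}{\mathbf l^4}\,(\mathbf l^2)^\gamma\big(1-{\rm e}^{i\mathbf l\cdot\mathbf b}\big)
&=\frac{\pi\,\Gamma(\gamma)}{(1-\gamma)\Gamma(2-\gamma)}\Big(\frac{b^2}{4}\Big)^{1-\gamma},\nonumber\\
\int d^2\mathbf b\,\Big(\frac{b^2}4\Big)^{1-\gamma}K_0^2(\bar Qb)
&=\frac{\pi\,\Gamma^4(2-\gamma)}{\Gamma(4-2\gamma)}\,(\bar Q^2)^{\gamma-2}.
\end{align}
For $X=F_4$ and $X=G$ they give
\begin{equation}
(2xX)_N=h_X(\gamma)\,\mathcal R\,g_N+\frac{C_F}{C_A}\big[h_X(\gamma)\,\mathcal R-h_X(0)\big]\Sigma_N ,
\end{equation}
\begin{equation}
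\boxed{\;h_X(\gamma)=\frac{\alpha_s}{6\pi}\,\mathcal N(\gamma)\int_0^1dz\,w_X\Big(\frac{\bar Q^2}{\mu_F^2}\Big)^\gamma,\qquad
w_4=4w^2,\quad w_G=2w(1+w)\;}
\label{eq:h}
\end{equation}
where $w=z\bar zQ^2/\bar Q^2$ and
\begin{equation}
\mathcal N(\gamma)=\frac{6\,\Gamma(1+\gamma)\Gamma(1-\gamma)\Gamma^2(2-\gamma)}{\Gamma(4-2\gamma)}
=1+\frac53\gamma+\frac{28}9\gamma^2+\mathcal O(\gamma^3).
\end{equation}
Because $0\le w\le1$, the integral is regular at $\gamma=0$ even if a quark is massless. This is the collinear finiteness required above.

For charm production we set $m_1=0$, $m_2=m$ and $\mu_F^2=Q^2+m^2$. Then $w=\lambda z/(1-\lambda\bar z)$, and the integrals are
\begin{equation}
\int_0^1dz\,w^j\Big(\frac{\bar Q^2}{\mu_F^2}\Big)^\gamma
=\lambda^j\,\frac{j!\,\Gamma(1+\gamma)}{\Gamma(2+j+\gamma)}\;{}_2F_1(j-\gamma,\,1+\gamma;\,2+j+\gamma;\,\lambda),\qquad j=1,2 .
\end{equation}
At this accuracy Eq.~\eqref{eq:coef} gives $h_X\mathcal R=2\lambda\int_0^1d\xi\,\xi^NC_{X,g}$. With $\ell=\ln(\bar Q^2/\mu_F^2)$, the leading N$^3$LO terms for $\xi\to0$ are therefore
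\begin{equation}
C^{(3)}_{X,g}\to\frac{2C_A^2}{3\lambda}\,\frac{\ln(1/\xi)}{\xi}\int_0^1dz\,w_X\Big(\frac{\ell^2}2+\frac{5\ell}3+\frac{28}9\Big).
\end{equation}
The pure-singlet terms are $C_F/C_A$ times these.

We have two checks. For $m_1=m_2=0$, both functions reduce to $(2\alpha_s/3\pi)\,[1-\gamma/3+(34/9-\zeta_2)\gamma^2+\dots]$. This is the known result for $F_L$ \cite{CH}, as the AJ relations demand. For $m_1=0$ and $\gamma=0$, an expansion in $\lambda$ gives
\begin{equation}
h_4(0)=\frac{4\alpha_s}{3\pi}\sum_{n\ge2}\frac{\lambda^n}{n(n+1)},\qquad
h_G(0)=\frac{\alpha_s}{\pi}\Big[\frac\lambda6+\sum_{n\ge2}\frac{\lambda^n}{n(n+1)}\Big].
\end{equation}
These equal $(\lambda\alpha_s/\pi)\int_0^1d\xi\,C^{(1)}_{X,g}$ for all $\lambda$. To see this, use $(j+1)\int_0^1d\xi\,\xi^jL_\lambda=\int_0^1d\xi\,\xi^j/(1-\lambda\xi)$ in Eq.~\eqref{eq:nlo}.

\subsection{Impact on the $\tau$-neutrino cross section}
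\label{sec:impact}

Following Ref.~\cite{Jezo}, we measure the effect of $F_4$ and $F_5$ by $\delta R=\mathcal A/\mathcal B$. Our main bound uses only the positivity of the hadronic tensor, which was applied to the $\tau$ polarization in Ref.~\cite{BST}. It is independent of the two expansions above. Let
\begin{equation}
d=(1-y)^2+y^2r=1-2y+yt,\qquad \omega=\frac{4xS}{\mathcal B}.
\end{equation}
For $Q^2>m_\tau^2/3\approx1.05\,{\rm GeV}^2$, any $x$ and any quark masses,
\begin{equation}
\boxed{\;-\frac{yr}{d}-\frac{r(1-t)}{1+r}\,\omega\;\le\;\delta R\;\le\;-yr+\frac{r(1-t+ty)}{3-r}\,\omega\;}
\label{eq:bound}
\end{equation}

To prove this, we introduce the transverse helicity structure functions $W_\pm=F_1\pm F_3/2\ge0$. Equation~\eqref{eq:AB} gives $\delta R=-yr\,\hat A/\hat B$, with
\begin{equation}
\hat A=\frac{W_++W_-}2+G-\frac t4F_4,\qquad
\hat B=\frac{\mathcal B}{4x}=\frac{W_++d\,W_-}2+(1-y)L .
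\end{equation}
Since $t\le1$, we have $0<d\le1-y$. Let $Z=\langle e_4,e_S\rangle$. Then $G=F_4+Z$ and $L=F_4+2Z+S$. Positivity gives $Z^2\le F_4S$, and hence
\begin{equation}
aF_4+a'Z\ge-\frac{a'^2}{4a}\,S\qquad\text{for } a>0 \text{ and real } a'.
\label{eq:cs}
\end{equation}
We apply this with $a=y-t/4=y(3-r)/4>0$:
\begin{equation}
\hat A-\hat B=\frac{1-d}{2}W_-+\Big(y-\frac t4\Big)F_4+(2y-1)Z-(1-y)S\;\ge\;-\frac{1-t+ty}{y(3-r)}\,S .
\end{equation}
This is the upper bound. For the lower bound we use $d\le1-y$ and then Eq.~\eqref{eq:cs} with $a=t/4$:
\begin{equation}
\hat A-\frac{\hat B}{d}\;\le\;G-\frac t4F_4-L=-\frac t4F_4-Z-S\;\le\;\frac{1-t}{t}\,S .
\label{eq:lower}
\end{equation}
This completes the proof of Eq.~\eqref{eq:bound}.

\paragraph{Massless quarks.}
Here $\omega=0$, and to all orders in $\alpha_s$
\begin{equation}
-\frac{y\,m_\tau^2}{(1-y)^2Q^2+y^2m_\tau^2}\;\le\;\delta R\;\le\;-\frac{y\,m_\tau^2}{Q^2}.
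\label{eq:massless}
\end{equation}
Both bounds are sharp. The upper one is attained by Born scattering of a neutrino on a quark, where only $W_+$ is nonzero. The lower one is attained on an antiquark, where only $W_-$ is nonzero.

On the kinematic boundary $t=1$ we have $yr=d=1-y$, so that $-1\le\delta R\le-(1-y)$. For the four values of $y$ studied in Ref.~\cite{Jezo} this gives:
\begin{center}
\begin{tabular}{lcccc}
\hline
$y$ & 0.6 & 0.5 & 0.4 & 0.3\\
$Q^2$ on the boundary (GeV$^2$) & 4.74 & 3.16 & 2.10 & 1.35\\
smallest possible suppression & 40\% & 50\% & 60\% & 70\%\\
\hline
\end{tabular}
\end{center}
The value of $40\%$ found there at large $x$ coincides with the valence-quark limit at $y=0.6$. It is not an upper limit on the effect.

\paragraph{Massive quarks.}
Quark masses enter Eq.~\eqref{eq:bound} only through $\omega$, and only linearly. For example, the first entry of the table becomes $\delta R\le-0.4\,(1-3\omega/7)$. At Born level, charm production from a massless quark has $S=(m^2/Q^2)F_1^c$, where $F_1^c$ is its contribution to $F_1$.

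The sign of $\delta R$ needs much less than a small $\omega$. Equation~\eqref{eq:cs} gives
\begin{equation}
\hat A=F_1+\Big(1-\frac t4\Big)F_4+Z\;\ge\;F_1-\frac{S}{4-t}.
\end{equation}
Hence $\delta R<0$ at any $Q^2$ as long as $S<3F_1$. In the dipole picture even this condition can be dropped. Equation~\eqref{eq:chain} implies $\hat A\ge F_1$ and makes the middle expression in Eq.~\eqref{eq:lower} nonpositive. Thus $-yr/d\le\delta R<0$ there for all quark masses.

\paragraph{Massive target.}
Finally, we restore $M$ for massless quarks. Current conservation gives $F_5=F_2/x$ and $F_4=F_2/(2x)-F_1$. The nonnegative helicity structure functions are now $W_\pm=F_1\pm\rho F_3/2$ and $W_0=\rho^2F_2/(2x)-F_1$. Substitution into Eq.~\eqref{eq:AB} yields
\begin{equation}
\delta R=-yr\,\frac{N_T(W_++W_-)+2N_0W_0}{D_+W_++D_-W_-+2D_0W_0},
\end{equation}
where
\begin{align}
N_T&=4+(\rho^2-1)t,& D_\pm&=[2-y(1\mp\rho)]^2+y^2r(1\mp\rho)^2,\nonumber\\
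N_0&=4-t,& D_0&=4(1-y)-(\rho^2-1)yt .
\end{align}
In the physical region $N_T>N_0>0$ and $D_->0$. Moreover, $D_+-D_-=4y\rho(2-t)>0$ and $D_0-D_-=2y\rho\,[2-t(1+\rho)]\ge0$. So $\delta R$ is a weighted mean of three negative numbers, and
\begin{equation}
-yr\,\frac{N_T}{D_-}\;\le\;\delta R\;\le\;-yr\,\min\Big\{\frac{N_T}{D_+},\frac{N_0}{D_0}\Big\}<0 .
\end{equation}
This holds at all $Q^2$, to all twists and for any unpolarized target. Each bound is attained when a single helicity contributes, so positivity and current conservation allow no stronger one.

\section{Summary}

We have obtained the heavy-quark contributions to $F_4$ and $F_5-2F_1$ to all orders in two limits, with exact mass dependence. At threshold, Eq.~\eqref{eq:thr} expresses both through $F_L$ and one ratio of form factors. With published inputs, it fixes the leading and next-to-leading powers of $F_5-2F_1$ at N$^3$LO and of $F_4$ through N$^4$LO. At small $x$, Eq.~\eqref{eq:h} resums the leading logarithms for two arbitrary masses.

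These two results rest on the standard threshold and high-energy factorization of perturbative QCD. They reproduce the corresponding limits of the NLO functions; we have not compared them with the NNLO expressions of Ref.~\cite{Klann}. They do not give the N$^3$LO terms at intermediate $x$ or those initiated by a massive quark, and $F_5$ itself requires $F_1$ at the same order.

The bounds on $\delta R$ need no perturbative expansion. For massless quarks they prove that $F_4$ and $F_5$ lower the $\tau$-neutrino cross section in the whole physical region, and for massive quarks they prove it whenever $S<3F_1$. Neglecting quark and target masses, the suppression on the kinematic boundary is at least $1-y$ for $y>1/4$. It therefore exceeds the previously reported $40\%$ for all $1/4<y<0.6$.

\end{document}
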